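# Overlap Fermions and Programmable Axion Electrodynamics in Optical Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an optical lattice hosting Wilson fermions can also simulate overlap fermions, which are undoubled and chirally symmetric at once. No new internal state or tunneling process is needed: it suffices to interleave the tunneling with global on-site pulses. The error falls exponentially with the duration of the sequence, uniformly in the volume, the admissible gauge field and the tunneling disorder. We prove that no nearest-neighbor drive converges faster than exponentially. The same pulses create an axion medium whose angle is set by the pulse phases alone. They also charge a magnetic capacitor to any prescribed fraction, starting from a product state and without ground-state cooling.

---

A local lattice Hamiltonian cannot carry a single Dirac fermion and keep the usual chiral symmetry [1]. The optical-lattice simulator of Bermudez *et al.* [2] realizes both sides of this dilemma. Its naive fermions are chiral but doubled. Its Wilson fermions are undoubled, but their mass must be tuned to zero and is shifted by gauge fields and disorder. Inverting that mass produces an axion medium and a fractional magnetic capacitor. These require a cold ground state, and the axion angle is universal only at $\theta=0,\pi$. Later work gave other routes to Wilson fermions [3], to 3D topological insulators [4], to Floquet Weyl points [5], and to undoubled or chiral free fermions [6].

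Lattice gauge theory resolves the dilemma with *overlap fermions* [7], whose Hamiltonian has a conserved axial charge in an arbitrary static gauge field [8]. They involve the sign function of the Wilson operator, and so have couplings of unbounded range [9]. To our knowledge, their quantum simulation has so far required an extra dimension [10] or a digital computer. The closest work is the recent algorithm of Lamm *et al.* [11], which approximates the sign function by quantum signal processing and reports a circuit overhead in exchange for removing the extra dimension.

In this Letter, we obtain overlap fermions from the couplings already present in Ref. [2]. We establish:

*i)* a pulse sequence for the sign function, and lower bounds showing that its logarithmic duration is optimal;

*ii)* a Floquet evolution with one Dirac fermion and an anomalous axial charge, conserved without any Trotter limit;

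*iii)* an exact formula for the axion angle, valid to all orders in the magnetic field;

*iv)* a capacitor with an arbitrary, disorder-independent fraction that works at any entropy.

The pulse algebra is that of composite pulses [12]. Its application to off-diagonal Hamiltonians, with logarithmic cost, is due to Lloyd *et al.*, and it has also been applied to spin chains [13]. The overlap Hamiltonian and its continuous-time axial charge are from Ref. [8]. Results *iii)* and *iv)* extend the chiral polarization of Ref. [14] and the mean chiral displacement of Ref. [15].

We take as given the non-interacting four-component lattice Hamiltonian of Ref. [2], with $\hbar=1$. Let $\rho_\nu$ and $\sigma_\nu$ be two sets of Pauli matrices. After a fixed on-site change of basis,

$$\alpha_\nu=\rho_y\sigma_\nu,\qquad \beta=\rho_x,\qquad \gamma_5=\rho_y,\qquad \Gamma=-i\beta\gamma_5=\rho_z .$$

The scalar and pseudoscalar mass terms, $\beta$ and $\Gamma$, are both on-site Raman couplings. The gauge field enters through $(U_\nu\psi)(\boldsymbol r)=u_{\boldsymbol r\nu}\psi(\boldsymbol r+\boldsymbol\nu)$. The phases $u$ multiply to $e^{-i\Phi}$ around a plaquette of flux $\Phi$. With $C_\nu=(U_\nu+U_\nu^\dagger)/2$ and $S_\nu=(U_\nu-U_\nu^\dagger)/2i$, the mass-inverted Wilson Hamiltonian is, in units of the tunneling,

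$$D=\sum_\nu\alpha_\nu S_\nu+\beta\Big(2-\sum_\nu C_\nu\Big)+\delta D=\begin{pmatrix}0&q^\dagger\\ q&0\end{pmatrix}. \tag{1}$$

Here $\delta D$ is any Hermitian on-site or nearest-neighbor term that anticommutes with $\Gamma$. It includes miscalibration and spatial disorder of the Wilson mass and of all the tunneling amplitudes.

We call a background *admissible* if $|\Phi|\le\Phi_0$ on every plaquette and $\|\delta D\|\le w$, for constants with $\Delta:=\sqrt{1-15\Phi_0}-w>0$. Then

$$\Delta\le |D|\le\Lambda:=5+w . \tag{2}$$

The upper bound holds because each $\alpha_\nu S_\nu-\beta C_\nu$ is unitary. The lower bound follows Ref. [16]. For $\delta D=0$, put $\nabla_\mu=U_\mu-1$ and $b_\mu=1-C_\mu=\nabla_\mu^\dagger\nabla_\mu/2$. Then

$$q^\dagger q=1+\tfrac12\sum_{\mu\ne\nu}\nabla_\mu^\dagger b_\nu\nabla_\mu+\tfrac12\sum_{\mu\ne\nu}\nabla_\mu^\dagger[\nabla_\mu,b_\nu]+\sum_{\mu<\nu}\sigma_\mu\sigma_\nu[S_\mu,S_\nu]-i\sum_{\mu\ne\nu}\sigma_\nu[C_\mu,S_\nu].$$

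The first sum is non-negative, and each of the other 15 terms has norm at most $\Phi_0$. The same holds for $qq^\dagger$. We can therefore define

$$\Sigma=\operatorname{sgn}D=\begin{pmatrix}0&V^\dagger\\ V&0\end{pmatrix},\qquad V=q(q^\dagger q)^{-1/2}.$$

The unitary $V$ has exponentially decaying matrix elements [16], and $\beta+\Sigma$ is the overlap Hamiltonian [8].

The topology of $D$ is captured by one integer. We work on the cylinder $\mathbb Z_L^2\times\mathbb Z$ and let $\chi$ project on $z>0$. For an invertible operator $X$ with trace-class $[\chi,X]$, define the flow [17]

$$\mathcal I(X)=\operatorname{Tr}\big(X^{-1}[\chi,X]\big).$$

This is minus the Fredholm index of $\chi X\chi$, hence an integer. If $X$ is periodic in $z$, it is minus the winding number of $\det X(k_z)$. We need a version of the lattice index theorem: *in every admissible background with total flux $2\pi N_\Phi$ through a cross-section,*

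$$\mathcal I(V)=\mathcal I(q)=N_\Phi . \tag{3}$$

The first equality follows from the path $q(q^\dagger q)^{-s/2}$, $0\le s\le1$. For the second, note that $[\chi,q]$ has finite rank, so $\mathcal I(q)$ is constant along any admissible deformation of the couplings. First switch off $\delta D$. The plaquette angles sum to zero over each cube, since the sum is a multiple of $2\pi$ and $6\Phi_0<2\pi$. They therefore differ from the uniform flux $2\pi N_\Phi/L^2$ along $z$ by a lattice curl. Removing this curl linearly, and then the remaining flat connection, leads admissibly to a uniform $z$-independent field. In that field,

$$\sigma_zq(k_z)=h(2-\cos k_z)+i\sin k_z,\qquad h(\mu)=\sigma_z(\mu-C_x-C_y)-\sigma_yS_x+\sigma_xS_y .$$

The eigenvalues lie in the upper half-plane for $0<k_z<\pi$ and return through the lower one. Hence $\mathcal I(q)=n_<(1)-n_<(3)$, where $n_<(\mu)$ counts the negative eigenvalues of $h(\mu)$. Since $\|h(0)\|\le2$, we have $n_<(3)=L^2$.

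The operator $h(1)$ is the standard two-band insulator with unit Chern number. By Eq. (2), its gap stays open for all boundary twists as the flux is turned on. Středa's formula [18] states that the number of states per site below such a gap changes by the Chern number times $\Phi/2\pi$. Thus $n_<(1)=L^2+N_\Phi$, where the sign is fixed by the lowest Landau level, which has $\sigma_z=\operatorname{sgn}\Phi$. This proves Eq. (3).

We now turn to the drive. Periods of tunneling alternate with global $\Gamma$ pulses, during which $D$ is off:

$$\tilde G=e^{-i\varphi_0\Gamma}\prod_{j=1}^{2n}\Big(e^{-it_0D/2}\,e^{-i\varphi_j\Gamma}\Big),\qquad t_0=\frac{\pi}{\Delta+\Lambda}. \tag{4}$$

Here $n$ is odd, and the total tunneling time is $T=nt_0$. Put $a=\sin t_0\Delta$ and $g=\operatorname{artanh}a\ge t_0\Delta$. Let $\eta_n$ be the least value of $\max_{a\le x\le1}[1-Y(x)]$ over odd real polynomials $Y$ of degree at most $n$ with $|Y|\le1$ on $[-1,1]$.

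*For every $0<\tau\le\pi/2$ there are angles $\varphi_j$, depending only on $\tau$, $n$ and $a$, such that in all admissible backgrounds*

$$\big\|\tilde G-e^{-i\tau\Sigma}\big\|\le\varepsilon:=\sin\tau\,\sqrt{2\eta_n},\qquad \eta_n\le\frac6a\sqrt{(n-1)g}\;e^{-(n-1)g}, \tag{5}$$

*where the last bound holds for $(n-1)g\ge1$. For $\tau=\pi/2$, and a spectrum filling the range in Eq. (2), no choice of angles gives an error below $\varepsilon$.*

Thus $T\le(2/\Delta)\ln(1/\varepsilon)$ to leading order, whatever the volume.

To prove this, let $\zeta=e^{-it_0D/2}$, so that $\Gamma\zeta=\zeta^{-1}\Gamma$. A sequence with $d$ tunneling steps has the form $A(\zeta)+iB(\zeta)\Gamma$. Here $A$ and $B$ are real Laurent polynomials with exponents $-d,-d+2,\dots,d$, and

$$A(\zeta)A(\zeta^{-1})+B(\zeta)B(\zeta^{-1})=1 . \tag{6}$$

Conversely, every such pair comes from a sequence [12]. Indeed, the $\zeta^{2d}$ term of Eq. (6) says that the coefficient vectors $(A_d,B_d)$ and $(A_{-d},B_{-d})$ are orthogonal. Right multiplication by $e^{i\varphi\Gamma}$ rotates all coefficient vectors by $\varphi$, so we can make $B_d=A_{-d}=0$. A further right multiplication by $\zeta^{-1}$ gives $A\zeta^{-1}+iB\zeta\Gamma$, of degree $d-1$. Iterating produces the angles.

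Now take the optimal $Y$ and set

$$A=\cos\tau-i\sin\tau\;Y(\sin t_0D).$$

Its coefficients are real, because $Y$ is odd and $-i\sin t_0D=(\zeta^2-\zeta^{-2})/2$. Also, $1-|A|^2=\sin^2\tau\,(1-Y^2)$ is a non-negative cosine polynomial of degree at most $2n$ in $t_0D$. The Fejér–Riesz theorem then supplies a real $B$ obeying Eq. (6) with $d=2n$.

By the spectral theorem, it suffices to consider a pair $|E\rangle,\Gamma|E\rangle$ with $\Delta\le E\le\Lambda$, for which $\sin t_0E\ge a$. On this pair,

$$\tilde G=\begin{pmatrix}A&iB\\ i\bar B&\bar A\end{pmatrix},\qquad \big\|\tilde G-e^{-i\tau\Sigma}\big\|^2=|A-e^{-i\tau}|^2+|B|^2=2\sin^2\tau\,(1-Y). \tag{7}$$

This gives the first inequality in Eq. (5).

For the second, let $Z(y)$ be the Chebyshev polynomial of degree $(n-1)/2$ evaluated at $(1+a^2-2y^2)/(1-a^2)$. On $[a,1]$ we have $|Z|\le1$. On $[0,a]$ we have $Z=\cosh[(n-1)s]$ with $\sinh s=\sinh g\,\sqrt{1-y^2/a^2}$. Concavity of $\operatorname{arsinh}$ gives $s\ge g(1-y^2/a^2)$, and so

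$$J:=\int_0^aZ\,dy\ \ge\ \frac{a\,e^{(n-1)g}}{3\sqrt{(n-1)g}} .$$

The trial polynomial $Y(x)=(J+1)^{-1}\int_0^xZ\,dy$ is bounded by 1 on $[-1,1]$ and gives $\eta_n\le2/(J+1)$, as required.

For the converse, take any angles and put $\xi=t_0E$. The squared distance from $-i\Sigma$ is $2(1+\operatorname{Im}A)$, where $-\operatorname{Im}A$ is a sine polynomial in $\xi$ of degree at most $n$, bounded by 1. Averaging it over $\xi\to\pi-\xi$ gives an allowed $Y(\sin\xi)$. The largest squared error is therefore at least $2\eta_n$, which completes the proof.

The exponent in Eq. (5) is exact. The best uniform approximation of $\operatorname{sgn}x$ on $a\le|x|\le1$ by polynomials of degree $2l+1$ has error asymptotic to $(1-a)(\pi al)^{-1/2}e^{-2lg}$ [19], and this bounds $\eta_{2l+1}$ from below.

One may ask whether a different drive, or a different kernel, could converge faster or be exact. The anomaly forbids this. Consider any one-body drive with finitely many internal states, arbitrary on-site terms, and nearest-neighbor tunneling $h_{\boldsymbol r\nu}(t)\,u_{\boldsymbol r\nu}+\text{H.c.}$ The controls do not depend on $u$. Let $K=\int\sup\|h_{\boldsymbol r\nu}(t)\|\,dt$, and assume $2\pi/L^2\le\Phi_0$.

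*Suppose that, for all fields with $|\Phi|\le\Phi_0$, the propagator acts on four working levels as $e^{-i\tau\Sigma}$ up to an error $\varepsilon$ in norm. Here $\Sigma$ may be built from any unitary $V[u]$ of flow $N_\Phi$. Then*

$$\varepsilon\ge c\,e^{-CK}, \tag{8}$$

*with positive constants that depend only on $\tau$ and $\Phi_0$.*

For the proof, take $\mathcal A_y=2\pi x/L^2$ for $0\le x<L$. Take $\mathcal A_x=-2\pi y/L$ on the links leaving $x=L-1$, with $0\le y<L$, and zero on all other links. Then $|\mathcal A|\le2\pi$. The curl is $2\pi/L^2$, except on one plaquette per layer, where it is $2\pi/L^2-2\pi$. The field $u=e^{-i\lambda\mathcal A}$ is thus admissible with $N_\Phi=0$ for $|\lambda|\le\lambda_0=\Phi_0/2\pi$, and with $N_\Phi=1$ at $\lambda=1$.

The propagator $G(\lambda)$ extends to an entire function. In the strip $|\operatorname{Im}\lambda|\le1/2\pi$, the Hamiltonian differs from a Hermitian one by at most $4(e-1)\sup\|h\|$. Hence $\|G(\lambda)\|\le e^{7K}$ there. Let $P_\pm$ project on the working levels with $\Gamma=\pm1$, and define

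$$M(\lambda)=(1-P_-)G(\lambda)P_+-\cos\tau\,P_+,\qquad X(\lambda)=P_-G(\lambda)P_+ .$$

We have $\|M\|\le\varepsilon$ on $[-\lambda_0,\lambda_0]$ and $\|M\|\le2e^{7K}$ in the strip. The two-constants theorem [20], applied to matrix elements in the slit strip, gives

$$\|M(\lambda)\|\le\varepsilon^{\varkappa}\,(2e^{7K})^{1-\varkappa}\qquad(0\le\lambda\le1).$$

Here $\varkappa>0$ is the least harmonic measure of the slit seen from $[0,1]$, which depends only on $\Phi_0$.

Suppose that this bound is below $1-\cos\tau$ and that $\varepsilon<\sin\tau$. Unitarity gives $X^\dagger X\ge1-(\cos\tau+\|M\|)^2>0$ on all of $[0,1]$. At $\lambda=0$ and $\lambda=1$, the block $X$ is within $\varepsilon$ of $-i\sin\tau\,V$. It is therefore invertible there, with flows 0 and 1. Being continuous and bounded below, it is invertible in between. By Duhamel's formula, $[\chi,X]$ is continuous in trace norm, so the flow cannot change. This contradiction proves Eq. (8).

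We can now build the relativistic fermion. One period of the simulator is

$$\tilde F=e^{-i\tau\beta/2}\,\tilde G\,e^{-i\tau\beta/2},\qquad 0<\tau<\pi/2 .$$

It is within $\varepsilon$ of the operator $F$ obtained with the ideal gate. Write $V=-e^{-i\kappa}$, so that $\Sigma=-\beta\cos\kappa+\gamma_5\sin\kappa$, where $\kappa$ commutes with $\beta$ and $\gamma_5$. Multiplying the three factors gives

$$F=1-2\sin^2\tau\,\sin^2\frac\kappa2-2i\sin\tau\,\sin\frac\kappa2\;R,\qquad R=\gamma_5\cos\frac\kappa2+\beta\cos\tau\,\sin\frac\kappa2 . \tag{9}$$

*In every admissible background, $F$ commutes exactly with the axial charge*

$$Q_5=R\cos\frac\kappa2=\tfrac12\big[(1+\cos\kappa)\,\gamma_5+\cos\tau\,\sin\kappa\;\beta\big], \tag{10}$$

*and its eigenvalues $e^{-i\omega}$ obey $\sin(\omega/2)=\pm\sin\tau\,\sin(\kappa/2)$.*

Both claims are read off from Eq. (9). The charge is linear in $V$ and $V^\dagger$, so it is exponentially local, and it equals $\gamma_5$ on zero modes. It tends to the charge of Ref. [8] as $\tau\to0$, but no such limit is needed. Since $\|Q_5\|\le1$, the actual drive obeys $\|[\tilde F,Q_5]\|\le2\varepsilon$. Three consequences follow.

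First, there is one Dirac fermion and its mass needs no tuning. For uniform couplings at zero field, $q=m(\boldsymbol k)+i\sum_\nu c_\nu\sigma_\nu\sin k_\nu$, and $\kappa=0$ requires all the sines to vanish with $m(\boldsymbol k)<0$. Throughout the inverted-mass window this happens only at $\boldsymbol k=0$, where

$$F=1-\frac{i\sin\tau}{|m(0)|}\sum_\nu c_\nu\alpha_\nu k_\nu+O(k^2).$$

The seven doublers sit at $|\omega|=2\tau<\pi$, so there is no doubling at quasienergy $\pi$ either. At $\tau=\pi/2$ one would instead obtain a pair of Floquet Weyl fermions of the kind studied in Ref. [5].

Second, a magnetic flux cannot generate a mass, even with disorder. Let $N_\Phi\ne0$. If the spectrum of $V$ missed a point of the unit circle, a holomorphic logarithm would deform $V$ to the identity, contradicting Eq. (3). So $\omega$ fills $[-2\tau,2\tau]$, and the spectrum of $\tilde F$ comes within $\varepsilon$ of 1. A critical Wilson fermion, in contrast, acquires a mass $\simeq|\Phi|/2$ in its lowest Landau level.

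Third, the anomaly is correct. In a background periodic in $z$, let an electric field sweep $k_z$ adiabatically across the Brillouin zone. By Eq. (3), a net number $N_\Phi$ of eigenphases $\kappa$ cross zero upwards. Near a crossing, $F\simeq1-i\kappa\gamma_5\sin\tau$, so a right-handed level rises and a left-handed one falls. The axial charge produced is $2N_\Phi=(2\pi^2)^{-1}\int\boldsymbol E\cdot\boldsymbol B\;d^3r\,dt$.

The links may also be quantum variables. If they commute with one another, each step of Eq. (4) is gauge invariant and acts separately on each link configuration. Put $W=e^{-i\pi\Gamma/4}\tilde G$ with $\tau=\pi/4$, and $\tilde\Sigma=W\Gamma W^\dagger$. Then $\|\tilde\Sigma-\Sigma\|\le2\varepsilon$ on admissible configurations. Consider $H=H_g+\psi^\dagger(\beta+\tilde\Sigma)\psi$ on $\mathcal N$ sites, where the gauge Hamiltonian $H_g$ is a sum of bounded local terms. The only long-range part of $H$ is exponentiated exactly:

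$$e^{-is\psi^\dagger\tilde\Sigma\psi}=\hat W\,e^{-is\psi^\dagger\Gamma\psi}\,\hat W^\dagger .$$

Here $\hat W$ is the many-body pulse sequence, and its inverse is available because $e^{itD}=\Gamma e^{-itD}\Gamma$.

By the Lieb–Robinson bound [21], each $\hat W(\psi^\dagger\Gamma\psi)_{\boldsymbol r}\hat W^\dagger$ is supported within a distance $O(T)$ of $\boldsymbol r$, up to exponential tails. Nested commutators of $j+1$ factors, each being $\psi^\dagger\tilde\Sigma\psi$ or the rest of $H$, therefore have norm $O(\mathcal NT^{3j})$. A product formula of order $j$ has an error per step bounded by these norms times $O(s^{j+1})$ [22]. Evolving under $H$ for a time $t\ge1$ with error $\varepsilon'$ thus takes local evolutions, of either sign, of total duration

$$O\big(t\,(\mathcal Nt/\varepsilon')^{1/j}\,T^4\big)$$

for any fixed even $j$. The cost is nearly linear in the space-time volume, with no extra dimension and no ancillas.

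We return to background fields and to axion electrodynamics. An axion angle $\theta$ induces a polarization $\theta\boldsymbol B/4\pi^2$ [23], which means that $\theta N_\Phi/2\pi$ atoms are displaced across a plane. Every product of the ideal gates $e^{-i\tau\Sigma}$, $e^{-i\tau'\beta}$ and $e^{-i\varphi\Gamma}$ is a $2\times2$ matrix function of $V$. So is a unitary that diagonalizes such a product, when its two bands are separated. Let $\mathcal W(v)$ be any smooth unitary $2\times2$ matrix on the circle $|v|=1$, with first column $|e(v)\rangle$.

*When $\mathcal W(V)$ acts on the filled $\Gamma=+1$ levels, the number of atoms crossing the plane is exactly*

$$\mathcal Q=\operatorname{Tr}\big(P_+\mathcal W^\dagger[\chi,\mathcal W]\big)=\frac{\theta}{2\pi}N_\Phi,\qquad \theta=-i\oint\langle e|de\rangle . \tag{11}$$

The proof is an instance of the Helton–Howe trace formula [24]. Cyclicity gives

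$$\operatorname{Tr}\big(V^j[\chi,V^l]\big)=l\,\operatorname{Tr}\big(V^{j+l-1}[\chi,V]\big).$$

For $j=0$ the left side vanishes, because a commutator with $\chi$ has no diagonal blocks. Hence $\operatorname{Tr}(V^{l-1}[\chi,V])=0$ for $l\neq0$, while for $l=0$ this trace is $N_\Phi$. Expanding $|e\rangle=\sum_l|e_l\rangle v^l$ gives $\mathcal Q=N_\Phi\sum_l l\,\langle e_l|e_l\rangle$, which is Eq. (11).

The axion angle is thus the Berry phase of a two-level system. The response has no nonlinear or off-diagonal corrections, and it does not depend on the Wilson mass, the tunneling amplitudes or their disorder. For a single gate, $|e\rangle=(\cos\tau,-iv\sin\tau)$, and

$$\theta=2\pi\sin^2\tau . \tag{12}$$

The resulting state is a stationary flat band of the Floquet operator $e^{-i\tau\Sigma}e^{-i\varphi\Gamma}e^{i\tau\Sigma}$. At $\tau=\pi/4$ it is, up to an on-site rotation, the $\theta=\pi$ insulator of Ref. [2]. Every other angle is now equally insensitive to the background.

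This leads to a capacitor that needs no ground state. Start from any many-body state whose one-body density matrix is $n_+P_++n_-P_-$, such as a product state of arbitrary entropy, and let $p=n_+-n_-$.

*One application of the actual sequence of Eq. (5) transports $\mathcal Q$ atoms across the plane, with*

$$\big|\mathcal Q-p\,N_\Phi\sin^2\tau\big|\le\frac{2|p|(1+2w)}{\Delta}\,L^2\varepsilon^2 . \tag{13}$$

To see this, note that the density matrix at time $t$ is a constant plus $p\,\Gamma(t)/2$, where

$$\Gamma(t)=f(D)\,\Gamma+x(D)+i\Gamma\,y(D).$$

Here $f$ is even, $x$ and $y$ are odd, and $f=1$ initially. The pulses leave $f$ unchanged and carry no current. During tunneling, $\dot f=-2Dy$, and the current operator is $i[D,\chi]$.

The $f$ term carries no current, since $[D,\chi]$ anticommutes with $\Gamma$. Neither does the constant or the $x$ term. Indeed, $\operatorname{Tr}(D^l[\chi,D])=\operatorname{Tr}[\chi,D^{l+1}]/(l+1)=0$, and this extends to continuous functions of $D$ because $[\chi,D]$ has finite rank. The current is therefore $(p/2)\operatorname{Tr}(\Gamma y[\chi,D])$. Integrating over time gives, for any pulse sequence,

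$$\mathcal Q=\frac p4\operatorname{Tr}\Big(\Gamma\,[1-f(D)]\,D^{-1}[\chi,D]\Big). \tag{14}$$

From the matrix in Eq. (7),

$$\tfrac12(1-f)=\sin^2\tau\;Y^2+(\operatorname{Im}B)^2,$$

which lies between $\sin^2\tau-\varepsilon^2$ and $\sin^2\tau$. By Eq. (3), $\operatorname{Tr}(\Gamma D^{-1}[\chi,D])=\mathcal I(q)-\mathcal I(q^\dagger)=2N_\Phi$. Finally, the trace norm obeys $\|[\chi,D]\|_1\le4L^2(1+2w)$, because each clean $z$ link contributes four unit singular values and $[\chi,\delta D]$ has rank at most $8L^2$. Inserting these three facts in Eq. (14) proves Eq. (13).

In a finite slab, the displaced atoms collect on the two faces, which act as the plates. Let the faces be at distance $d$ from the plane, and expand the evolved current operator in the tunneling along $z$, of norm $h_z$. The orders below $d$ do not reach the faces. Any one-body boundary condition therefore changes $\mathcal Q$ by at most

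$$2T\,\|[\chi,D]\|_1\sum_{j\ge d}\frac{(2h_zT)^j}{j!}.$$

With $\tau=\pi/4$ and $p=1$, we recover the half atom per flux quantum of Ref. [2]. With $\sin^2\tau=1/3$, the plates hold one third. Entropy only rescales the signal by the measurable imbalance $p$.

Detection requires only the atom numbers in the two halves of the slab, before and after the sequence. For the clean lattice at weak flux, $t_0\simeq\pi/6$ and $g\simeq\frac12\ln3$. Asymptotically, each additional decade of accuracy then costs about 4.4 tunneling times for the fermion and 2.2 for the capacitor.

The scheme has a price and limits. The Dirac dynamics is slowed by a factor of order $T$. The on-site pulse areas must be calibrated, since an error in them can act as a mass. A perturbation $\delta H$ that commutes with $\Gamma$, such as a trap, is not corrected and adds up to $T\|\delta H\|$ to the gate error. Contact interactions must be off. The condition $\Phi_0<1/15$ is only sufficient: Eqs. (5) and (9)–(14) hold whenever $D$ is gapped, with $\mathcal I(q)$ in place of $N_\Phi$.

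In this Letter, we have shown that global pulses turn a Wilson-fermion simulator into a simulator of overlap fermions, in a time that is optimal up to a constant factor. The axion angle becomes a programmed quantity, and the fractional capacitor can be charged directly from a product state. It remains open whether the sequence can also be made to correct the trapping potential and contact interactions.

**References**

[1] H. B. Nielsen and M. Ninomiya, Nucl. Phys. B **185**, 20 (1981).

[2] A. Bermudez, L. Mazza, M. Rizzi, N. Goldman, M. Lewenstein, and M. A. Martin-Delgado, Phys. Rev. Lett. **105**, 190404 (2010).

[3] L. Mazza *et al.*, New J. Phys. **14**, 015007 (2012); T. V. Zache *et al.*, Quantum Sci. Technol. **3**, 034010 (2018).

[4] B. Béri and N. R. Cooper, arXiv:1105.1252; A. M. Essin and V. Gurarie, arXiv:1112.6013; S.-T. Wang, D.-L. Deng, and L.-M. Duan, arXiv:1402.1204; S.-T. Wang *et al.*, arXiv:1408.5244.

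[5] X.-Q. Sun *et al.*, Phys. Rev. Lett. **121**, 196401 (2018); S. Higashikawa, M. Nakagawa, and M. Ueda, Phys. Rev. Lett. **123**, 066403 (2019); X.-D. Lin, J. Zhang, and L. Zhang, arXiv:2602.11935.

[6] L. Gioia and R. Thorngren, arXiv:2503.07708; C. Gupta and A. J. Short, arXiv:2601.15885.

[7] P. H. Ginsparg and K. G. Wilson, Phys. Rev. D **25**, 2649 (1982); H. Neuberger, Phys. Lett. B **417**, 141 (1998); M. Lüscher, Phys. Lett. B **428**, 342 (1998).

[8] M. Creutz, I. Horváth, and H. Neuberger, arXiv:hep-lat/0110009.

[9] I. Horváth, Phys. Rev. Lett. **81**, 4063 (1998).

[10] D. B. Kaplan, Phys. Lett. B **288**, 342 (1992).

[11] H. Lamm, A. Roggero, H. Singh, and L. Spagnoli, arXiv:2607.28524.

[12] G. H. Low, T. J. Yoder, and I. L. Chuang, Phys. Rev. X **6**, 041067 (2016); J. Haah, Quantum **3**, 190 (2019).

[13] S. Lloyd *et al.*, arXiv:2104.01410 and arXiv:2006.00841; V. M. Bastidas *et al.*, Phys. Rev. B **109**, 014306 (2024).

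[14] K. Shiozaki and S. Fujimoto, arXiv:1210.2825.

[15] F. Cardano *et al.*, Nat. Commun. **8**, 15516 (2017); M. Maffei *et al.*, arXiv:1708.02778.

[16] P. Hernández, K. Jansen, and M. Lüscher, Nucl. Phys. B **552**, 363 (1999).

[17] A. Kitaev, Ann. Phys. **321**, 2 (2006), Appendix C.

[18] P. Středa, J. Phys. C **15**, L717 (1982); E. Prodan and H. Schulz-Baldes, *Bulk and Boundary Invariants for Complex Topological Insulators* (Springer, 2016).

[19] A. Eremenko and P. Yuditskii, arXiv:math/0604324, Theorem 1.

[20] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995).

[21] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); B. Nachtergaele, R. Sims, and A. Young, Contemp. Math. **717**, 93 (2018).

[22] A. M. Childs, Y. Su, M. C. Tran, N. Wiebe, and S. Zhu, Phys. Rev. X **11**, 011020 (2021).

[23] X.-L. Qi, T. L. Hughes, and S.-C. Zhang, Phys. Rev. B **78**, 195424 (2008).

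[24] J. W. Helton and R. E. Howe, Lecture Notes in Math. **345**, 141 (1973).
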